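# A short proof of the Julia and Julia–Carathéodory theorems for slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Wang extended the Julia lemma, the Julia–Carathéodory theorem and the boundary Schwarz lemma to slice regular self-mappings of the quaternionic unit ball. We give short proofs of all three, based on Parseval's identity and the Cauchy–Schwarz inequality. They use no Schwarz–Pick lemma, no Lindelöf principle and no result of complex Julia theory. The same argument gives a Julia–Carathéodory theorem at non-real boundary points.

## 1. Introduction

Julia's lemma [8] and the Julia–Carathéodory theorem [5] describe a holomorphic self-mapping of the unit disc near a boundary point where it approaches the circle at a finite rate. They are traditionally deduced from the Schwarz–Pick lemma. Sarason [11] obtained them from the positivity of the Pick kernel, and this method also works on the bidisc [2].

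Slice regular functions were introduced by Gentili and Struppa [7]; the standard reference is [6]. Their Schwarz–Pick lemma is due to Bisi and Stoppato [4]. Alpay, Bolotnikov, Colombo and Sabadini [3] recovered it by proving that the quaternionic Pick kernel is positive and then solving the Nevanlinna–Pick problem. Ren and Wang [10] built a quaternionic Julia theory on this lemma, and Wang [12] later used their Julia inequality to sharpen their boundary Schwarz lemma.

Our purpose is to give simpler proofs of the main results of [10], namely Theorems 1, 2 and 4 there. They keep those numbers here.

We first fix some notation. Let $\mathbb B$ be the open unit ball of the quaternions $\mathbb H$; "regular" means slice regular. For $\xi\in\partial\mathbb B$, $t>0$ and $M>1$, put
$$\mathcal S(\xi,t)=\{q\in\mathbb B:|\xi-q|^2<t(1-|q|^2)\},\qquad \mathcal R(\xi,M)=\{q\in\mathbb B:|\xi-q|<M(1-|q|)\}.$$
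A *non-tangential limit* at $\xi$ is a limit within every $\mathcal R(\xi,M)$. The *regular Möbius transformations* of $\mathbb B$ are the maps $(1-q\bar u)^{-*}*(q-u)v$ with $u\in\mathbb B$ and $v\in\partial\mathbb B$.

**Theorem 1 (Julia).** *Let $f:\mathbb B\to\mathbb B$ be regular, and let $q_m\in\mathbb B$ tend to $\xi\in\partial\mathbb B$. Assume that*
$$\frac{1-|f(q_m)|}{1-|q_m|}\to\alpha<\infty,\qquad f(q_m)\to\eta .$$
*Then $\alpha>0$ and, for all $q\in\mathbb B$,*
$$\operatorname{Re}\Big((1-f(q)\bar\eta)^{-*}*(1+f(q)\bar\eta)\Big)\ge\frac1\alpha\operatorname{Re}\Big((1-q\bar\xi)^{-*}*(1+q\bar\xi)\Big).\tag{1}$$
*Equality holds everywhere if $f$ is a regular Möbius transformation, and nowhere otherwise. For $\xi=1$, inequality (1) is equivalent to*
$$\frac{|\eta-f(q)|^2}{1-|f(q)|^2}\le\alpha\,\frac{|1-q|^2}{1-|q|^2},\qquad q\in\mathbb B,\tag{2}$$
*so that $f(\mathcal S(1,t))\subseteq\mathcal S(\eta,\alpha t)$ for all $t>0$.*

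**Theorem 2 (Julia–Carathéodory).** *For a regular $f:\mathbb B\to\mathbb B$, the following are equivalent:*

- (i) *$\alpha:=\liminf_{q\to1}\dfrac{1-|f(q)|}{1-|q|}$ is finite;*
- (ii) *for some $\eta\in\partial\mathbb B$, the function $(q-1)^{-*}*(f(q)-\eta)$ has a non-tangential limit at $1$;*
- (iii) *$f$ and $f'$ have non-tangential limits $f(1)\in\partial\mathbb B$ and $f'(1)$ at $1$.*

*In that case $\alpha>0$, $\eta=f(1)$, the limit in (ii) equals $f'(1)=\alpha\eta$, and the quotient in (i) has non-tangential limit $\alpha$.*

The condition $|f(1)|=1$ in (iii) is left implicit in the arXiv text of [10]. It is needed, as $f(q)=q/2$ shows.

Ren and Wang observed that the formula for the derivative fails at non-real boundary points, and left that case for further study. Our proof of Theorem 2 passes through the following statement, which holds at every boundary point. Note that the reciprocal stands on the right.

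**Theorem 3.** *Let $f:\mathbb B\to\mathbb B$ be regular, let $\xi\in\partial\mathbb B$, and assume that $\alpha:=\liminf_{q\to\xi}\frac{1-|f(q)|}{1-|q|}$ is finite. Then $\alpha>0$, $f$ has a non-tangential limit $\eta\in\partial\mathbb B$ at $\xi$, and both*
$$(1-f(q)\bar\eta)*(1-q\bar\xi)^{-*}\qquad\text{and}\qquad\frac{1-|f(q)|}{1-|q|}$$
*have non-tangential limit $\alpha$ at $\xi$.*

For the last result, let $[\xi]$ be the conjugacy class of $\xi$, let $[a,b]=ab-ba$, and put $R_\xi f=(q-\xi)^{-*}*(f-f(\xi))$. Regularity on $\mathbb B\cup[\xi]$ means regularity on an axially symmetric slice domain containing this set.

**Theorem 4 (Schwarz).** *Let $\xi\in\partial\mathbb B$, and let $f$ be regular on $\mathbb B\cup[\xi]$ with $f(\mathbb B)\subseteq\mathbb B$ and $|f(\xi)|=1$. Then*
$$\lambda:=\bar\xi\Big(f(\xi)\overline{f'(\xi)}+\big[\bar\xi,\,f(\xi)\overline{R_{\bar\xi}R_\xi f(\xi)}\,\big]\Big)$$
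*is real, and the following hold.*

(i) *We have*
$$\lambda\ge\frac{2|f(\xi)-f(0)|^2}{1-|f(0)|^2+|f'(0)|}\ge\frac{2(1-|f(0)|)^2}{1-|f(0)|^2+|f'(0)|}.$$

(ii) *Suppose that $f(q)=\sum_{l\ge n}q^la_l$ with $n\ge1$. Then either $f(q)=q^nu$ with $|u|=1$ and $\lambda=n$, or*
$$\lambda\ge n+\frac{2(1-|a_n|)^2}{1-|a_n|^2+|a_{n+1}|}>n .$$

In [10], Theorem 1 rests on the quaternionic Schwarz–Pick lemma. Theorem 2 requires in addition a Lindelöf principle, a chain of radial estimates and a separate computation for its last assertion. Theorem 4 uses Hopf's lemma, spherical expansions and a Lindelöf inequality. Here one application of Parseval's identity (Lemma 2) takes the place of these tools. Theorem 1 is the resulting Cauchy–Schwarz inequality for two points, Theorems 2 and 3 come from the one for three points, and the bounds in Theorem 4 come from averaging (1) over a circle.

The strategy is Sarason's [11], although we need no Hilbert space or weak compactness. The statement of Lemma 2 is part of [3, Theorem 3.3]. Our proof uses the same pointwise estimate as the one there, but dispenses with multipliers, adjoints and regular conjugates. The closest quaternionic work is that of Abu-Ghanem, Alpay, Colombo, Kimsey and Sabadini [1] on interpolation of radial limits. They use the function $\kappa$ below and inequality (11) along a radius, and their Section 6 gives an analogue of Carathéodory's theorem, with which Theorem 3 should be compared. The proof that $\lambda$ is real follows the gradient argument of [10]. The idea of improving the Osserman-type bound [9] by means of Julia's inequality appears in [12], and we claim no novelty for the estimate in Theorem 4(i).

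Section 2 collects the basic facts about regular functions, and Section 3 contains the proofs.

## 2. Preliminaries

A *slice* is a plane $\mathbb C_I=\mathbb R+I\mathbb R$ with $I^2=-1$. The regular functions on $\mathbb B$ are exactly the sums of power series $f(q)=\sum q^na_n$ converging in $\mathbb B$ [7]. The slice derivative $f'$ is the derivative in the real direction. On each slice, $f$ is holomorphic with values in the left $\mathbb C_I$-vector space $\mathbb H$. Hence Cauchy's estimate and the maximum principle hold there, and $\operatorname{Re}f$ is harmonic there.

The $*$-product is defined by convolution of coefficients, so that $(g*f)(q)=\sum q^ng(q)a_n$. It is associative, and $g*f=f*g=gf$ if $g$ has real coefficients. Since $q^nc=c(c^{-1}qc)^n$, we have
$$\sum_{n\ge0} q^nc\,a_n=c\,f(c^{-1}qc),\tag{3}$$
and therefore
$$(g*f)(q)=g(q)\,f\big(g(q)^{-1}q\,g(q)\big).\tag{4}$$
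The right-hand sides are read as $0$ when $c=0$ or $g(q)=0$.

We quote two standard facts from [6], which are already needed to state the theorems.

- A regular function $g$ without zeros in $\mathbb B$ has a two-sided $*$-inverse $g^{-*}$, regular on $\mathbb B$.
- On an axially symmetric slice domain $\Omega$, regular functions are continuous and the $*$-product is defined, with the same algebraic rules. If $f$ is regular on $\Omega$ and $\xi\in\Omega$, then $f=f(\xi)+(q-\xi)*R_\xi f$ with $R_\xi f$ regular on $\Omega$.

For $|u|\le1$ put $k_u(q)=(1-q\bar u)^{-*}=\sum q^n\bar u^n$. Then
$$k_u(q)-q\,k_u(q)\,\bar u=1.\tag{5}$$
We shall also use $\operatorname{Re}(ab)=\operatorname{Re}(ba)$ and
$$2\operatorname{Re}c-1=|c|^2-|c-1|^2.\tag{6}$$

The following known minimum principle is needed for the equality cases.

**Lemma 1.** *If $H$ is regular on $\mathbb B$, $\operatorname{Re}H\ge0$, and $\operatorname{Re}H$ has a zero, then $H$ is constant.*

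*Proof.* The minimum principle on a slice through the zero gives $\operatorname{Re}H(0)=0$. Every slice contains $0$, so $\operatorname{Re}H\equiv0$. Writing $H=\sum q^nb_n$ and separating homogeneous parts, we get $\operatorname{Re}(q^nb_n)=0$ for all $q\in\mathbb H$. For $n\ge1$, choose $q$ with $q^n=\bar b_n$ to see that $b_n=0$. ∎

## 3. Proofs of Main Theorems

Throughout, $f(q)=\sum q^la_l$ maps $\mathbb B$ into $\mathbb B$, and
$$K(p,q)=\sum_{n\ge0}p^n\big(1-f(p)\overline{f(q)}\big)\bar q^{\,n},\qquad A(q)=K(q,q)=\frac{1-|f(q)|^2}{1-|q|^2}.$$
Note that $K(q,p)=\overline{K(p,q)}$.

**Lemma 2.** *For finitely many $p_j\in\mathbb B$ and $c_j\in\mathbb H$, we have $\sum_{j,l}c_jK(p_j,p_l)\bar c_l\ge0$.*

*Proof.* Put $x_n=\sum_jc_jp_j^n$ and fix $0<r<1$. For $z=e^{it}$ define the absolutely convergent series
$$X(z)=\sum_{n\ge0}z^nx_n,\qquad Y(z)=\sum_{l\ge0}(r\bar z)^lX(z)a_l .$$
By (3), $|Y|\le|X|$. For $n\ge0$, the coefficient of $z^n$ in $Y$ is $\sum_l x_{n+l}r^la_l=\sum_jc_jp_j^nf(rp_j)$. Parseval's identity in $\mathbb H\cong\mathbb C^2$ therefore gives
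$$\sum_{n\ge0}\Big|\sum_jc_jp_j^nf(rp_j)\Big|^2\le\sum_{n\ge0}\Big|\sum_jc_jp_j^n\Big|^2 .$$
Let $r\to1$ and expand the squares. ∎

Lemma 2 yields the Cauchy–Schwarz inequalities
$$|K(q,p)|^2\le A(q)A(p),\tag{7}$$
$$|K(q,p)-K(q,p')|^2\le A(q)\big(A(p)-2\operatorname{Re}K(p,p')+A(p')\big).\tag{8}$$
Indeed, let $D$ be the quaternion inside the modulus on the left. Take the coefficients $(t\bar D,1)$ at $(q,p)$, or $(t\bar D,1,-1)$ at $(q,p,p')$, and consider the discriminant in the real variable $t$.

### Proof of Theorem 1

The hypotheses give $|\eta|=1$ and $A(q_m)\to\alpha$. Put $g=f\bar\eta$ and $\kappa=(1-g)*k_\xi$. Then $\kappa(q)=\sum q^n(1-g(q))\bar\xi^n$, so
$$\kappa(q)-q\,\kappa(q)\,\bar\xi=1-f(q)\bar\eta .\tag{9}$$
For fixed $p\in\mathbb B$, dominated convergence shows that
$$K(p,q)\to\kappa(p)\quad\text{whenever } q\to\xi \text{ and } f(q)\to\eta.\tag{10}$$
Hence (7), along the sequence $q_m$, gives
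$$|\kappa(p)|^2\le\alpha A(p),\qquad p\in\mathbb B.\tag{11}$$
By (9), $\kappa$ has no zeros, so $\alpha>0$. If $\xi=1$, then $\kappa(p)=(1-p)^{-1}(1-f(p)\bar\eta)$, and (11) is exactly (2).

*Equivalence of (11) and (1).* Let $h=(1-g)^{-*}$. Inequality (1) says that
$$H:=(2h-1)-\alpha^{-1}(2k_\xi-1)$$
has non-negative real part. We have $h*(1-g)=1$ and $h*\kappa=k_\xi$. By (4), $h(q)\ne0$, and the point $p=h(q)^{-1}q\,h(q)$ satisfies
$$|p|=|q|,\qquad h(q)g(p)=h(q)-1,\qquad h(q)\kappa(p)=k_\xi(q).$$
Now (5) and (6) give
$$\begin{aligned}2\operatorname{Re}h(q)-1&=|h(q)|^2(1-|f(p)|^2),\\ 2\operatorname{Re}k_\xi(q)-1&=|k_\xi(q)|^2(1-|q|^2)=|h(q)|^2|\kappa(p)|^2(1-|p|^2).\end{aligned}\tag{12}$$
So (1) at $q$ is (11) at $p$, multiplied by a positive number. Every $p\in\mathbb B$ occurs in this way: by (4) and $(1-g)*h=1$, it comes from $q=(1-g(p))^{-1}p\,(1-g(p))$.

*The equality case.* Suppose that equality holds in (1) at some point. By Lemma 1, $h=k_\xi/\alpha+b$ for a constant $b$ with $2\operatorname{Re}b=1-1/\alpha$. Put $d=b+1/\alpha=1-\bar b$. Then $d$ commutes with $b$, and $|d|^2-|b|^2=1/\alpha>0$. Multiplying $h*g=h-1$ on the left by $1-q\bar\xi$ gives
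$$(d-q\bar\xi b)*g=q\bar\xi\bar d-\bar b .$$
Left $*$-multiplication by $d^{-1}$ turns this into $(1-q\bar u)*g=(q-u)v$, where
$$u=\bar b\,\xi\,\bar d^{-1}\in\mathbb B,\qquad v=d^{-1}\bar\xi\,\bar d\in\partial\mathbb B.$$
Thus $f=g\eta$ is a regular Möbius transformation.

Conversely, let $f=k_u*(q-u)v$, and write $x=k_u(p)$, $y=k_u(q)$. By (5),
$$\begin{aligned}1-f(p)\overline{f(q)}&=(x-px\bar u)\overline{(y-qy\bar u)}-(px-xu)\overline{(qy-yu)}\\&=(1-|u|^2)(x\bar y-p\,x\bar y\,\bar q).\end{aligned}$$
The series for $K(p,q)$ therefore telescopes to $(1-|u|^2)x\bar y$. So (7) is always an equality, and hence so are (11) and (1). ∎

### Proof of Theorem 3

Choose $q_m\to\xi$ realizing the lower limit, such that $f(q_m)$ converges to some $\eta$. Then $|\eta|=1$, $\alpha>0$, and (9)–(11) hold. Put
$$w(q)=\frac{2(1-\bar\xi q)}{1-|q|^2},\qquad\text{so that}\qquad \operatorname{Re}w(q)=1+\frac{|\xi-q|^2}{1-|q|^2}.$$
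Taking real parts in (9) and using (6), we obtain
$$A(q)+\frac{|\eta-f(q)|^2}{1-|q|^2}=\operatorname{Re}\big(\kappa(q)w(q)\big).\tag{13}$$
From now on $q\to\xi$ within a fixed $\mathcal R(\xi,M)$. There $|w|\le2M$ and $\operatorname{Re}w\to1$.

By (11) and (13), $|\kappa|^2\le\alpha A\le2M\alpha|\kappa|$. Hence both sides of (13) are at most $4M^2\alpha$. It follows that $A\le4M^2\alpha$ and $f(q)\to\eta$. The ratio of $A(q)$ to $(1-|f(q)|)/(1-|q|)$ thus tends to $1$, and so
$$\liminf A(q)\ge\alpha.\tag{14}$$

Next put $\varepsilon(r)=A(r\xi)-2\operatorname{Re}\kappa(r\xi)+\alpha$. Inequality (8), with $p=r\xi$ and $p'=q_m\to\xi$, and inequality (11) give respectively
$$|K(q,r\xi)-\kappa(q)|^2\le4M^2\alpha\,\varepsilon(r),\qquad|\kappa(r\xi)-\alpha|^2\le\alpha\,\varepsilon(r).$$
For fixed $r$, (10) shows that $K(q,r\xi)\to\overline{\kappa(r\xi)}$. Therefore
$$\limsup|\kappa(q)-\alpha|\le(2M+1)\sqrt{\alpha\,\varepsilon(r)}.$$
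Since $w(r\xi)=2/(1+r)$, identity (13) gives $2\operatorname{Re}\kappa(r\xi)\ge(1+r)A(r\xi)$. So $0\le\varepsilon(r)\le\alpha-rA(r\xi)$, and (14) forces $\varepsilon(r)\to0$ as $r\to1$. This proves that $\kappa(q)\to\alpha$.

The right-hand side of (13) now tends to $\alpha$. Together with (14), this gives $A(q)\to\alpha$, and hence $(1-|f(q)|)/(1-|q|)\to\alpha$. ∎

### Proof of Theorem 2

Each of (ii) and (iii) gives $|\eta-f(r)|=O(1-r)$ as $r\to1$ for a unimodular $\eta$; under (iii), integrate $f'$ over $(r,1)$. So each implies (i), and $\eta$ is necessarily the radial limit of $f$.

Assume (i), and apply Theorem 3 with $\xi=1$. The function
$$Q(q)=(q-1)^{-*}*(f(q)-\eta)=\kappa(q)\eta$$
has non-tangential limit $\alpha\eta$. This gives every assertion except the convergence of $f'=Q+(q-1)Q'$ to $\alpha\eta$.

For $q\in\mathcal R(1,M)$, let $D_q$ be the closed disc with centre $q$ and radius $(1-|q|)/2$ in a slice through $q$. It lies in $\mathcal R(1,2M+1)$. By Cauchy's estimate,
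$$|(q-1)Q'(q)|\le2M\max_{D_q}|Q-\alpha\eta|\to0\qquad\text{as } q\to1. \qquad ∎$$

### Proof of Theorem 4

Put $\eta=f(\xi)$, $a=R_\xi f(\bar\xi)$ and $b=R_{\bar\xi}R_\xi f(\xi)$. Dividing twice gives
$$f(q)=\eta+(q-\xi)a+(q^2-2q\operatorname{Re}\xi+1)\,R_{\bar\xi}R_\xi f(q).$$
Hence $f(\xi+v)=\eta+va+(\xi v-v\bar\xi)b+o(|v|)$. Taking $v$ real shows that $f'(\xi)=a+(\xi-\bar\xi)b$. For general $v$ we get $|f(\xi+v)|=1+\operatorname{Re}(vN)+o(|v|)$, where
$$N=a\bar\eta+b\bar\eta\xi-\bar\xi b\bar\eta=f'(\xi)\bar\eta+[b\bar\eta,\xi]=\overline{\xi\lambda}.$$
So $\xi\lambda$ is the gradient of $|f|$ at $\xi$. It is normal to $\partial\mathbb B$, because $|f|\le1$ on $\partial\mathbb B$ near $\xi$. Thus $\lambda$ is real, and
$$\lambda=\lim_{r\to1^-}\frac{1-|f(r\xi)|}{1-r}.\tag{15}$$

(i) By (15), Theorem 1 applies with $\alpha=\lambda$. Let $g$, $h$ and $H$ be as in its proof, and choose $I$ with $\xi\in\mathbb C_I$. For $0<r<1$, termwise integration gives
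$$0\le\frac1{2\pi}\int_0^{2\pi}(1+\cos t)\operatorname{Re}H(r\xi e^{It})\,dt=\operatorname{Re}H(0)+\frac r2\operatorname{Re}\big(\xi H'(0)\big).$$
Here $H(0)=2h(0)-1-1/\lambda$ and $H'(0)=2h'(0)-2\bar\xi/\lambda$. Comparing coefficients in $h*(1-g)=1$ gives $h(0)=(1-g(0))^{-1}$ and $h'(0)=h(0)g'(0)h(0)$. Letting $r\to1$ and using (12) at $q=0$, we find
$$\frac2\lambda\le2\operatorname{Re}h(0)-1+|h'(0)|=\frac{1-|f(0)|^2+|f'(0)|}{|\eta-f(0)|^2}.$$
This is the first inequality in (i). The second is the triangle inequality.

(ii) Let $F=q^{-n}f$. The maximum principle on each slice gives $|F|\le1$ in $\mathbb B$. If $|F(q_0)|=1$ for some $q_0\in\mathbb B$, then Lemma 1, applied to $1-F\overline{F(q_0)}$, shows that $F$ is constant, and $\lambda=n$ by (15). Otherwise (i) applies to $F$, with $F(0)=a_n\in\mathbb B$ and $F'(0)=a_{n+1}$. Since $|f(r\xi)|=r^n|F(r\xi)|$, the limit (15) for $F$ equals $\lambda-n$, and the estimate follows. ∎

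We close with a remark on the other results of [10] for the ball.

**Remark.** For $\xi=f(\xi)=1$ we have $\lambda=f'(1)$. The Hopf lemma [10, Theorem 6] then consists of the first inequality in Theorem 4(i) and of (2) at $q=0$ with its equality case, applied to $f$ and to $q^{-n}f$.

Our lower bounds use only the existence of the limit (15), which is at most $|f'(\xi)|$. So they also give [10, Theorem 5].

Finally, suppose that $F$ is regular on $\mathbb B$ with $\operatorname{Re}F\ge0$ and $F(q)=o(|q+1|)$ as $q\to-1$. Harnack's inequality $\operatorname{Re}F(-r)\ge\frac{1-r}{1+r}\operatorname{Re}F(0)$ forces $\operatorname{Re}F(0)=0$. By Lemma 1, $F$ is constant, and hence zero. This is the Burns–Krantz theorem [10, Theorem 3].
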